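# Baryon properties from the covariant Faddeev equation with a crossed-ladder kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The masses of the Delta and Omega baryons and their evolution with the quark mass are studied analytically. In the heavy-quark limit, soft gluons decouple from Rainbow-Ladder mesons but not from Rainbow-Ladder baryons. We compute the resulting spurious binding in three regimes and bound it sharply for any non-negative interaction of finite strength. A covariant quark-quark kernel without new parameters removes the leading spurious term in all three regimes and leaves the mesons unchanged. For an infrared-dominant interaction the new equation is solved at every quark mass. With only vector-meson masses as input, it gives the Δ, Ω, Ω_ccc and Ω_bbb masses to within 3.4%.

## 1. Introduction

The three-quark Faddeev equation in Rainbow-Ladder (RL) truncation is by now a standard tool for baryon masses and form factors [1–4]. Sanchis-Alepuz, Alkofer and Williams [5] compared two effective interactions, Maris-Tandy (MT) [6] and AFW, from light to bottom quarks. They found qualitative model independence, but their Ω_bbb was too light, and they suggested three-body forces as a possible cause.

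The discrepancy is qualitative. Potential models in which the quark-quark force is half the quark-antiquark force obey $M_{QQQ}\ge\frac32M_{Q\bar Q}$ [7], and so do the lattice masses. The MT results of [5] lie *below* $\frac32$ of the vector-meson mass, by 0.34 GeV for charm and 0.50 GeV for bottom. Qin, Roberts and Schmidt [8] also found a deficit with a weaker interaction, and compensated it by raising the quark masses by 2%. The most recent RL calculation [9] uses that interaction and a bottom mass close to the raised one. Both works expect corrections to RL to become small for heavy quarks.

We show that for baryons one such correction survives at infinite quark mass, and that at leading order it is a two-body effect. We then construct a kernel that supplies it.

Several earlier results are close to ours. For an instantaneous Coulomb-gauge interaction, infrared contributions are known to cancel in the heavy baryon [10]. Retardation is known to add binding to the scalar three-body ladder equation [11]. The importance of the crossed box for diquarks was found in [12]. Jinno, Kitahara and Mishima [13] resummed completely crossed diagrams, with their colour factors, in the diquark equation. We sum the same topologies with different weights, which are fixed by a three-quark condition.

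## 2. Framework

Let $\mathcal D_{\mu\nu}(q)=\mathcal G(q^2)T_{\mu\nu}(q)$, where $T$ is the transverse projector and $\mathcal G=4\pi Z_2^2\alpha_{\rm eff}/q^2\ge0$. With $\int_q=\int d^4q/(2\pi)^4$, the quark, meson and baryon equations are

$$S^{-1}(p)=S_0^{-1}(p)+\tfrac43\int_q\mathcal D_{\mu\nu}\gamma_\mu S(p-q)\gamma_\nu ,\qquad 
\Gamma=-\tfrac43\int_q\mathcal D_{\mu\nu}\gamma_\mu S\Gamma S\gamma_\nu ,\qquad 
\Psi=\sum_{i<j}K_{ij}S_iS_j\Psi .\tag{1}$$

In RL one takes $K=L\equiv\frac23\mathcal D_{\mu\nu}\gamma_\mu\otimes\gamma_\nu$. We keep the first two equations and replace $L$ by the solution of

$$K(p_1,p_2;p_1',p_2')=L(p_1-p_1')-\tfrac23\int_q\mathcal D_{\mu\nu}(q)\,[\gamma_\mu S(p_1-q)\otimes1]\;K(p_1-q,p_2;p_1',p_2'-q)\;[1\otimes S(p_2'-q)\gamma_\nu].\tag{2}$$

We call this the *crossed kernel*. It sums the diagrams in which $n$ gluons attach to the two lines in opposite orders, with weight $(-1)^{n-1}(2/3)^n$. All of them are two-particle irreducible.

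Equation (2) is covariant and probes $S$ on the same complex domain as RL does. Since the quark and meson equations are untouched, the pion remains a Goldstone boson.

The strength of the interaction is measured by $G^2=\int_q\mathcal G$. We take this to be finite, that is, we consider the soft part of the interaction without its ultraviolet tail. For MT this part is

$$\mathcal G=8\pi^2G^2\omega^{-6}q^2e^{-q^2/\omega^2},\qquad G\simeq0.68\ {\rm GeV},\quad\omega=0.4\ {\rm GeV}.\tag{3}$$

The limit $\omega\to0$ at fixed $G$ is the Munczek-Nemirovsky (MN) model [14].

## 3. Hadron Masses

### Heavy quarks

Let the current mass $m\to\infty$ at fixed $\mathcal G$. Write the fourth component of each quark momentum as $i(m-z)+k_i$, with $\sum_i k_i=0$. A hadron with $n$ constituents then has mass $n(m-z)$.

In the standard static reduction, the lower spinor components and the kinetic energies drop out. One is left with $S\to\Lambda_+s(z+ik)$, where $\Lambda_\pm=(1\pm\gamma_4)/2$ and

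$$\frac1{s(\zeta)}=\zeta+\int\frac{d\nu}{2\pi}\,d(\nu)\,s(\zeta+i\nu),\qquad 
d(\nu)=\frac43\int\frac{d^3q}{(2\pi)^3}\mathcal D_{44}=\frac1{3\pi^2}\int_{\nu^2}^\infty\frac{d\xi}{\xi}\,\mathcal G(\xi)\,(\xi-\nu^2)^{3/2}.\tag{4}$$

The function $d$ is even, non-negative and decreasing in $|\nu|$. Its Fourier transform $D(t)$ has $D(0)=G^2$. Similar static ladder sums were used for Wilson loops in [15].

Iteration of (4) preserves analyticity, ${\rm Re}\,s>0$ and $|s|\le1/{\rm Re}\,\zeta$, and it is a contraction for ${\rm Re}\,\zeta>G$. By Vitali's theorem it therefore converges for all ${\rm Re}\,\zeta>0$.

The quark positions are now parameters. An exchange across a distance $r$ carries a function $d(\nu;r)$ with $|d(\nu;r)|\le d(\nu)$.

In QCD, coincident static quarks share one Wilson line $U$. The meson and baryon correlators are $\frac13{\rm tr}\,UU^\dagger=1$ and $\det U=1$, so the masses are exactly $2m$ and $3m$. We write the mass that (1) assigns to three coincident quarks as $3m-\delta$. Localising the quarks costs no energy as $m\to\infty$, so any $\delta>0$ is a spurious binding.

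**Result A.** *For every $\mathcal G\ge0$ with finite $G$, the lightest static RL meson has mass $2m$. At any quark positions, the static RL baryon equation has no solution below $3m-\sqrt{3/2}\,G$. The static series for the crossed kernel converges for ${\rm Re}\,z>0$.*

**Result B.** *The spurious binding $\delta$ takes the following values.*

| Interaction | RL | Crossed kernel |
|---|---|---|
| (i) weak: $d\to\epsilon d$ | $\epsilon^2\delta_2+O(\epsilon^3)$ | $O(\epsilon^3)$ |
| (ii) instantaneous plus weak retarded: $d=2\kappa+\epsilon d_1$ | $\epsilon\delta_1+O(\epsilon^2)$ | $O(\epsilon^2)$ |
| (iii) constant in time: $D(t)=G^2$ | $\sqrt{3/2}\,G$ | $0$ |

*Here $\kappa>0$ and $G$ are arbitrary, $d_1$ is of the form (4), and*

$$\delta_2=\frac3{4\pi}\int_0^\infty\frac{d(0)^2-d(\nu)^2}{\nu^2}\,d\nu>0,\qquad 
\delta_1=-\frac{3\kappa}\pi\int_0^\infty\frac{\nu\,d_1'(\nu)}{\nu^2+4\kappa^2}\,d\nu>0 .\tag{5}$$

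Line (iii) shows that the bound in A is sharp. In (i) we prove convergence of the expansion when $D(t)$ decays exponentially or faster, as it does for (3). For slower decay, and in (ii), the entries are statements of perturbation theory.

**Derivation of A.** An imaginary part of $z$ only shifts the $k_i$, so take $z>0$. Put $\sigma(k)=|s(z+ik)|$ and $y(k)={\rm Re}\,[1/s(z+ik)]$, and let $d*$ denote the convolution in (4). The real part of (4) is

$$y=z+d*(\sigma^2y).\tag{6}$$

The meson ladder is the Hilbert-Schmidt operator $F=\sigma\,d*\sigma$, whose kernel is non-negative. Let $\lambda=\|F\|$, with eigenfunction $f\ge0$.

The function $v=\sigma y\le1$ obeys $v=z\sigma+Fv$. Pairing this with $f$, as is done for quadratic vector equations in [16], gives

$$(1-\lambda)\langle f,v\rangle=z\langle f,\sigma\rangle .$$

Integrating $\lambda f/\sigma=d*(\sigma f)$ gives $\lambda\int f/\sigma=G^2\int f\sigma$. By Cauchy-Schwarz,

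$$\langle f,v\rangle\le\int f\le G\lambda^{-1/2}\langle f,\sigma\rangle .$$

Combining the two relations,

$$\lambda^{-1/2}-\lambda^{1/2}\ge z/G .\tag{7}$$

Thus $\lambda<1$, and there is no meson below $2m$ at any separation.

At zero separation, (6) says that $\Gamma=y/z$ solves the inhomogeneous equation $\Gamma=1+d*(\sigma^2\Gamma)$. The meson correlator is then

$$\int\frac{dk}{2\pi}\sigma^2\Gamma=\frac1z\int\frac{dk}{2\pi}{\rm Re}\,s=\frac1{2z}.$$

The last integral follows by closing the contour for $s-1/\zeta$ to the right. The pole is exactly at $2m$.

For the baryon, rescale $\Psi$ by $|s_1s_2s_3|^{1/2}$. The modulus of each RL pair kernel is then at most $\frac12[F(k_i,k_i')F(k_j,k_j')]^{1/2}$. By Cauchy-Schwarz its norm is at most $\lambda/2$. A solution therefore needs $\lambda\ge2/3$, and (7) gives $3z\le\sqrt{3/2}\,G$.

Apply the same inequality to the integrand of the $n$-gluon term of (2), with one factor for each quark line. This bounds its norm by $(\lambda/2)^n<2^{-n}$, which proves convergence.

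**Derivation of B(i).** Expand the equal-time three-quark correlator on a common time axis. A gluon that starts on line $i$ and ends a time $\tau$ later on line $j$ contributes $c_{ij}D(\tau)$. Here $c_{ii}=-1$, and $c_{ij}=\frac12$ for $i\ne j$.

Since $\sum_{ij}c_{ij}=0$, the sum over *all* assignments of gluon ends to lines vanishes. In particular, the first order vanishes. However, RL keeps only the diagrams in which self-energy gluons cross nothing and the exchanged gluons can be ordered consistently along all three lines.

With either kernel, a diagram factorises at any time not covered by a gluon. The Laplace transform of the correlator is therefore $1/(3z-\Pi(z))$, where $\Pi$ sums the diagrams that do not factorise.

Consider such a diagram with gluon durations $\ell_1,\dots,\ell_n$. It extends over a time of at most $\sum_a\ell_a$, so its ordered starting points fill a volume of at most $(\sum_a\ell_a)^{n-1}/(n-1)!$. Each assignment occurs at most once, and $\sum_{ij}|c_{ij}|=6$. For ${\rm Re}\,3z\ge-\eta$ this gives

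$$|\Pi_n|\le\eta\Big(\frac{6\epsilon}\eta\int_0^\infty|D(t)|e^{2\eta t}dt\Big)^n .$$

For small $\epsilon$ the series converges, and the leading pole lies at $3z=\delta=\Pi_2(0)+O(\epsilon^3)$.

At second order the four times $t_1<\dots<t_4$ are paired either as nested, (14)(23), or as interleaved, (13)(24). The sums of $c_{ij}c_{kl}$ over each class of diagram are:

| Class | Nested | Interleaved |
|---|---|---|
| crossed self-energies | $0$ | $3\times1$ |
| vertex corrections | $12\times(-\frac12)$ | $12\times(-\frac12)$ |
| crossed boxes | $12\times\frac14$ | $6\times\frac14$ |
| RL diagrams (the remainder, as the total is zero) | $3$ | $\frac32$ |

The last two rows are equal. Kernel (2) adds the crossed boxes with relative weight $-1$, so its $\Pi_2$ vanishes.

For RL, put $R(t)=\int_t^\infty D$. The interleaved time integral is

$$\int_0^\infty\!\!\int_0^\infty\!\!\int_0^\infty D(a+b)D(b+c)\,da\,db\,dc=\int_0^\infty R^2 .$$

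The nested one has integrand $D(a+b+c)D(b)$. After an integration by parts it equals $R(0)\int_0^\infty R-\int_0^\infty R^2$. Hence

$$\delta_2=3R(0)\int_0^\infty R-\tfrac32\int_0^\infty R^2 .$$

Now insert $R(0)=d(0)/2$ and $R(t)=\pi^{-1}\int_0^\infty[d(0)-d(\nu)]\,\nu^{-1}\sin\nu t\,d\nu$. Parseval's identity gives (5).

The table also shows why RL fails. In SU(3), the first two classes have relative colour weight $-\frac18$, but the quark-quark crossed box has $-\frac54$. With these weights both columns sum to zero. The crossed box is thus not colour suppressed in a baryon. If the first two classes are dropped, as in RL, then $-1$ is the only weight that restores the cancellation.

**Derivation of B(ii).** The instantaneous interaction produces rungs at rate $\kappa$ on each pair. Its self-energies give a factor $e^{-3\kappa t}$, which normalises the rungs to three independent Poisson processes.

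Add one retarded gluon of duration $\tau$, starting on line $i$. Let $j,l$ denote the other two lines. There are three cases.

- A self-energy is an RL diagram if no rung touches line $i$ during the time $\tau$. The probability is $e^{-2\kappa\tau}$.
- An exchange $i\to j$ is an RL diagram if the intervening rungs form a sequence $(jl)^a(il)^b$ with $a,b\ge0$. The probability is $(1+\kappa\tau)e^{-2\kappa\tau}$.
- The exchange belongs to a crossed box if the sequence is $(jl)^a(ij)(il)^b$. The probability is $\kappa\tau e^{-2\kappa\tau}$.

Higher terms of (2) do not contribute, because two instantaneous gluons cannot cross.

There are three self-energies of weight $-1$ and six exchanges of weight $\frac12$. RL therefore gives

$$\delta_1=3\kappa\int_0^\infty\tau D_1(\tau)e^{-2\kappa\tau}d\tau ,$$

which becomes (5) after a Fourier transform and an integration by parts. The crossed boxes contribute $-\delta_1$, at every value of $\kappa$.

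**Derivation of B(iii).** Here $1/s=\zeta+G^2s$, and $|Gs|<1$ for ${\rm Re}\,\zeta>0$. With $t_l=G^2s_is_j/2$, the Faddeev equation becomes algebraic:

$$\sum_{l=1}^3\varphi(t_l)=1,\qquad \varphi_{\rm RL}(t)=t,\qquad \varphi_\times(t)=\frac t{1+t}.\tag{8}$$

For RL there is a solution at $k_i=0$ with $G^2s^2=\frac23$. This means $z=G/\sqrt6$, which saturates A.

For the crossed kernel, $|t|<\frac12$ implies ${\rm Re}\,\varphi_\times<\frac13$, so there is no solution with ${\rm Re}\,z>0$. At $z=k_i=0$ one has $t_l=\frac12$ and $\varphi_\times=\frac13$, so (8) holds exactly. The weight fixed at second order thus gives complete cancellation at arbitrary strength.

**Finite range.** The first correction in $\omega/G$ for the interaction (3) follows from a harmonic expansion of (8). This is an asymptotic estimate, for which we have no error bound.

Let $a=(z^2+4G^2)^{-1/2}$ and $k^2=\sum_ik_i^2$, and let a dot denote $t\,d/dt$. Each gluon transfers a frequency of variance $\omega^2/2$. The left side of (8) becomes

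$$3\varphi+\dot\varphi\left[-6a\,\Delta z-za^3k^2+\tfrac34\omega^2\nabla_k^2\right]-\tfrac12\ddot\varphi\,a^2k^2 .$$

The ground state of this two-dimensional oscillator raises the mass by $\frac\omega2[3za+3\ddot\varphi/(2\dot\varphi)]^{1/2}$. Hence

$$\delta_{\rm RL}\simeq\sqrt{\tfrac32}\,G-\sqrt{\tfrac{21}{40}}\,\omega ,\qquad \delta_\times\simeq-\frac{\omega}{2\sqrt2}.\tag{9}$$

For MT, $\delta_{\rm RL}\simeq0.55$ GeV, which is close to the bottom deficit of 0.50 GeV in [5]. The crossed kernel leaves a residue of 0.14 GeV with the opposite sign. This residue does not grow with $G$.

### All quark masses

We now restore the full Dirac structure in the MN model. As is usual there, bound states are the solutions at zero relative momentum [12,14]. Let $M_V$ be the vector-meson mass, and $M_B$ the lightest $J^P=\frac32^+$ mass for three quarks of mass $m$.

**Result C.** *For every $m\ge0$,*

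$$M_B^{\rm RL}<\tfrac32M_V<M_B^{\times}.\tag{10}$$

*As $m\to\infty$, one has $M_B^{\rm RL}-\frac32M_V\to-\sqrt{3/2}\,G$, whereas $M_B^\times-\frac32M_V=O(G^3/m^2)$. The masses follow from Eqs. (11) and (14) below.*

**Quark and meson.** At momentum $(\mathbf 0,iE)$ write $S=\sigma_+\Lambda_++\sigma_-\Lambda_-$. The gap equation is

$$1/\sigma_\pm=m\mp E+G^2(\sigma_\pm+3\sigma_\mp).$$

Its physical branch is $\sigma_\pm=\sqrt u\,e^{\pm\theta}/(2G)$ with $0<u\le1$ and

$$m=\frac{2G(1-u)\cosh\theta}{\sqrt u},\qquad E=\frac{G(2-u)\sinh\theta}{\sqrt u}.\tag{11}$$

Define

$$W=\frac u8,\qquad X=We^{2\theta},\qquad Y=We^{-2\theta},\qquad Z=X+Y,\qquad N=1+Z-8W^2 .$$

At fixed $m>0$, $u$ increases with $\theta\ge0$, and so does $E=\frac m2\frac{2-u}{1-u}\tanh\theta$. For $m=0$ one has $u=1$ and $E=G\sinh\theta$. In both cases $E$, $Z$ and $X-Y$ increase together.

The vector-meson equation reads $G^2(\sigma_+^2+\sigma_-^2)=1$. This is $Z=\frac12$, with $M_V=2E$. In the chiral limit $M_V=\sqrt2\,G$.

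**Kernel.** Represent $A\otimes B$ by the map $\Phi\mapsto A\Phi B$. Put $g=G^2/2$, $\mathcal V\Phi=\gamma_\mu\Phi\gamma_\mu$ and $\mathcal S\Phi=S\Phi S$. The solution of (2) is the map $g(1+g\mathcal V\mathcal S)^{-1}\mathcal V$.

Take $\gamma_4=\rho_3$ and $\gamma_k=\rho_2\tau_k$, where $\rho$ and $\tau$ are commuting sets of Pauli matrices. The map annihilates $\tau_k$ and $\rho_1\tau_k$. On $\rho_3\tau_k$, $\rho_2\tau_k$, $\rho_2$ and $\rho_1$ its eigenvalues, divided by $g$, are

$$\frac2{1+Z},\qquad\frac{-2}{1-2W},\qquad\frac2{1+2W},\qquad\frac{-4}{1-4W}.$$

On the span of $\Lambda_\pm$, the map $\mathcal V$ has diagonal entries 1 and off-diagonal entries 3, while $g\mathcal S={\rm diag}(X,Y)$. The kernel there is $g\,n$, with

$$n=\frac1N\begin{pmatrix}1-8Y&3\\3&1-8X\end{pmatrix}.$$

A map $\Phi\mapsto C\,{\rm tr}(C'\Phi)$ corresponds to $C\otimes C'$ times the exchange of the two quarks. The spin-$\frac32$ amplitude is symmetric in its Dirac indices and has $\boldsymbol\tau_i\cdot\boldsymbol\tau_j=1$. On this amplitude,

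$$\frac Kg=\frac12\sum_{a,b=\pm}n_{ab}\Lambda_a\otimes\Lambda_b+\frac{\rho_3\otimes\rho_3}{2(1+Z)}-\frac{2W\,\rho_2\otimes\rho_2}{1-4W^2}-\frac{\rho_1\otimes\rho_1}{1-4W}.\tag{12}$$

Its non-zero elements between $|{++}\rangle$, $|{--}\rangle$ and $|0\rangle=(|{+-}\rangle+|{-+}\rangle)/\sqrt2$ are

$$k_{++}=\frac{1-8Y}{2N}+\frac1{2(1+Z)},\qquad k_{--}=\frac{1-8X}{2N}+\frac1{2(1+Z)},$$

$$k_{+-}=\frac{2W}{1-4W^2}-\frac1{1-4W},\qquad k_0=\frac3{2N}-\frac1{2(1+Z)}-\frac{2W}{1-4W^2}-\frac1{1-4W}.\tag{13}$$

**Baryon.** Positive parity leaves $\Psi=\alpha|{+++}\rangle+\beta(|{+--}\rangle+\text{permutations})$. The Faddeev equation becomes

$$\alpha=3(Xk_{++}\alpha+Yk_{+-}\beta),\qquad \beta=Xk_{+-}\alpha+(Yk_{--}+2Wk_0)\beta .$$

Hence $M_B=3E$ at the first zero of

$$\mathcal F=\mathcal A\mathcal B-3W^2k_{+-}^2,\qquad \mathcal A=1-3Xk_{++},\qquad \mathcal B=1-Yk_{--}-2Wk_0 .\tag{14}$$

**Proof of (10).** For RL one has $k_{++}=k_{--}=-k_{+-}=1$ and $k_0=0$. Then $\mathcal F=1-2Z-(X-Y)$. This decreases with $\theta$, is positive at $\theta=0$ and is negative at $Z=\frac12$. The first inequality follows.

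For the crossed kernel, (13) gives

$$\mathcal A=\frac{1-2Z+3Y}{1+Z}+\frac{12W^2(1+Y)}{N(1+Z)}.\tag{15}$$

We use three bounds.

1. For $Z\le\frac12$ we have $Y=W^2/X\ge2W^2$ and $N\le1+Z\le\frac32$. Thus $\mathcal A\ge\frac{28}3W^2$.
2. For all $\theta$ we have $W\le\frac18$, $N\ge1$ and $Yk_{--}\le Y\le W$. The first two terms of $k_0$ sum to $1/N+4W^2/[N(1+Z)]\le1+W/2$, so $k_0\le-5W$. Thus $\mathcal B\ge1-W+10W^2\ge\frac{39}{40}$.
3. The modulus $|k_{+-}|$ increases with $W$, so $|k_{+-}|\le\frac{26}{15}$.

For $Z\le\frac12$ these give

$$\mathcal F\ge\Big(\frac{91}{10}-\frac{676}{75}\Big)W^2>0 .$$

As $\theta\to\infty$, $\mathcal A\to-2$ and $\mathcal F$ becomes negative. A zero therefore exists, and every zero has $Z>\frac12$. This proves the second inequality.

At a zero, $\mathcal A\ge0$, so (15) bounds $Z$. Equation (11) then gives $W=O(G/m)$ for large $m$, and (15) gives $Z=\frac12+O(W^2)$. The limits in C follow from $m-E=1/\sigma_+-G^2(\sigma_++3\sigma_-)$, since $X\to\frac13$ for the RL baryon and $X\to\frac12$ otherwise.

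**Values.** In the chiral limit the RL zero is $e^{2\theta}=(4+\sqrt{13})/3$, and the crossed one is $e^{2\theta}\simeq4.05$. The ratio $M_\Delta/M_\rho$ changes from 1.02 to **1.61**, with no adjustable parameter. The experimental value is 1.59.

In Table 1 we fix $G=0.548$ GeV from the ρ mass and each quark mass from its vector meson. The entries are hand evaluations of (11) and (14).

| | Input $M_V$ | $m$ | MN, RL | **MN, crossed** | MT [5] | AFW [5] | Exp./lattice |
|---|---|---|---|---|---|---|---|
| Δ | 0.775 | 0 | 0.79 | **1.25** | 1.26 | 1.22 | 1.23 |
| Ω | 1.020 | 0.164 | 1.11 | **1.62** | 1.72 | 1.80 | 1.67 |
| Ω_ccc | 3.097 | 1.361 | 4.05 | **4.69** | 4.4 | 4.9 | 4.79 |
| Ω_bbb | 9.460 | 4.650 | 13.53 | **14.20** | 13.7 | 13.8 | 14.37 |

*Table 1: Masses in GeV. The lattice values are those quoted in [9]. Ref. [5] fixes its quark masses from pseudoscalar mesons.*

The largest deviation is 3.4%, compared with about 8% for each model of [5]. One interaction serves for all flavours.

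The MN model is crude, however, and this accuracy should not be over-interpreted. A rough evaluation of the spin-$\frac12$ problem leaves its nucleon too light with either kernel. Recent numerical studies devoted to a single flavour sector [4,9] are closer to the data.

## 4. Electromagnetic Form Factors

The crossed kernel contains quark lines, so the photon couples to it. Write (2) as $K=L-L\circ(S\otimes S)\circ K$, where $\circ$ is the product in the crossed channel. Let $S^\mu$ be the variation of the propagator in an external field, that is, the RL quark-photon vertex with its legs and charge attached. Varying (2) gives

$$K^\mu=-K\circ(S^\mu\otimes S+S\otimes S^\mu)\circ K .\tag{16}$$

The gluon vertices are local and electrically neutral. Under a gauge transformation of $S$, each term of (2) therefore acquires only the phases of its four external legs. To first order this is the Ward-Takahashi identity for $K^\mu$.

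Adding (16) to the RL diagrams in the gauging-of-equations construction [17] thus gives a conserved current, with $G_{E_0}(0)$ equal to the charge. Every term is linear in one quark charge, and the flavour wave function is symmetric. The form factors of the four Δ states therefore remain proportional to their charges.

The effect on the size of a heavy baryon can be estimated at leading order, taking $m\to\infty$ first and then $\omega/G$ small. For the interaction (3), a separation $r$ multiplies $D(t)$ by $1-\frac5{12}\omega^2r^2+\dots$. Equation (8) then gives the potential

$$V=\frac{5\omega^2}{24a}\sum_{i<j}r_{ij}^2 ,$$

where $1/a=2G$ for the crossed kernel and $1/a=5G/\sqrt6$ for RL. The oscillator ground state yields

$$\frac{G_{E_0}(Q^2)}{G_{E_0}(0)}=e^{-Q^2\langle r^2\rangle/6},\qquad 
\langle r^2\rangle_\times=\frac1\omega\sqrt{\frac2{5Gm}},\qquad 
\frac{\langle r^2\rangle_{\rm RL}}{\langle r^2\rangle_\times}=\Big(\frac{24}{25}\Big)^{1/4}.\tag{17}$$

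In this limit the squared radius changes by 1%, while the mass moves by an amount of order $G$. A good RL form factor is therefore compatible with a sizeable error in the RL mass.

## 5. Summary and Outlook

The RL Faddeev equation gives heavy baryons a binding from soft gluons that is absent both in QCD and in RL mesons. It depends on the interaction through (5), survives at infinite quark mass and is at most $\sqrt{3/2}\,G$. Its estimated size for MT matches the Ω_bbb deficit of [5].

The crossed kernel (2) cancels this binding at second order for any interaction, at first order in retardation for any instantaneous strength, and exactly for constant fields. In the MN model it restores $M_B>\frac32M_V$ at every quark mass.

Several things are not established here. We have not proved that $\delta_{\rm RL}>0$ between the regimes of Result B. Equation (9) indicates that the cancellation is only approximate at finite range. The weights in (2) are effective weights that compensate for the missing vertex corrections, and are not SU(3) colour factors.

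We have also not solved the new equation with a finite-range interaction and its ultraviolet tail, nor recomputed the light-quark form factors. Equations (2) and (16) define that calculation, which will show whether the good RL masses of the light baryons survive.
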